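\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Lipschitz approximability: a short proof]{A short proof of Medina's theorem on the constant of Lipschitz approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz retractions, compact convex sets, renormings}
\subjclass[2020]{46B20, 46B80, 46B03, 54C15}

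\begin{abstract}
Medina showed that there are $\lambda>1$ and a separable Banach space in which no compact convex set with dense linear span is a $\lambda$-Lipschitz retract. We give a short, self-contained proof, using an explicit norm made of four seminorms. It yields $\lambda=1+10^{-6}$, and the space can be taken isomorphic to $\ell_1$ or to any other infinite-dimensional separable Banach space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Godefroy and Ozawa \cite{GO14} asked whether each separable Banach space has a compact convex Lipschitz retract which contains $0$ and has dense linear span. H\'ajek and Medina \cite{HM21} built such retracts in spaces with a finite-dimensional decomposition, with constant $1+\ep$ if there is a monotone basis. Medina \cite[Theorem 2.1]{Med23} then proved that constants close to $1$ cannot always be achieved. His result is a nonlinear counterpart of Enflo's space with basis constant greater than $1$ \cite{Enf73}, and it is the theorem that we reprove here.

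Medina's space is a subspace of $\ell_\infty(\N^2)$ isomorphic to $\ell_1$. Its generators are assembled from blocks of eight coordinates and depend on three interlocking parameters. The proof shows that certain vectors are unique metric midpoints, by a norm computation in seven cases and a linear independence argument in $\ell_\infty^7$.

More recently, a preprint of OpenAI \cite{OAI26} produced a separable space whose identity is not a pointwise limit of equi-uniformly continuous maps with relatively compact range. Dilations of a retraction as in \cite{GO14} would be such maps, so this answers the Godefroy--Ozawa question in the negative. That construction rests on local limits of random coloured regular graphs and on estimates for nonbacktracking walks. We neither use nor recover its stronger conclusion.

Our proof needs only convexity, the triangle inequality and the parallelogram law in the plane. We keep the overall plan of \cite{Med23}: the property of being almost fixed by the retraction is passed along a separated sequence, by comparing each new vector with $0$ and with convex combinations of earlier points, and odd and even steps are kept apart. The simplification comes from Lemma \ref{transfer}. It says that a few extra coordinates force the retraction to respect several seminorms at once. These seminorms can be chosen independently of each other, so there are no cases to check.

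In Section \ref{mainsec} we first explain the idea and then give the proof. We end with two complements, on arbitrary separable spaces and on finite-dimensional ones. Results from the literature are used only in these complements.

\subsection{Definitions and notation}
All spaces are real, $\N=\{1,2,\dots\}$, and $m\equiv n$ means that $m,n\in\N$ have the same parity. A subset $K$ of a Banach space $X$ is \emph{generating} if $\cspan(K)=X$. It is a \emph{$\lambda$-Lipschitz retract} if there is a map $R:X\to K$, called a \emph{retraction}, which fixes each point of $K$ and satisfies $\|Rx-Ry\|\le\lambda\|x-y\|$ for all $x,y\in X$.

As in \cite{Med23}, a generating set is not required to contain $0$, so it may lie in an affine hyperplane. In any case $\cspan(K-K)$ has codimension at most one, since its sum with $\R k$, for any $k\in K$, is a closed subspace containing $K$.

\section{Main result}\label{mainsec}

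\subsection{Sketch of the proof}
Let $(e_n)$ be the unit vector basis of $\ell_1$ and let $f_n=e_n^*+4e_{n-1}^*$. Suppose that a convex retract $K$ contains $0$ and a point $k$ near $e_{n-1}$. Then $f_n(k/2)\approx2$, while $f_n(e_n)=1$.

We use a seminorm $p$ which coincides with $f_n$ around $k/2-e_n$, and a seminorm $q$ whose unit ball has a corner at $e_n$, exposed by $f_n$. If the retraction $R$ does not increase the $p$-distance to $k/2$, then $f_n(Re_n)\ge1$. If it does not increase the $q$-distance to $0$, then $q(Re_n)\le1$. Together these force $Re_n=e_n$. If both hypotheses hold up to $\ep$, then $Re_n$ is within $3\ep$ of $e_n$. This bound does not involve the distance from $k$ to $e_{n-1}$, so the step can be repeated forever and $K$ is not compact.

One pair $p,q$ serves all odd $n$ and another serves all even $n$. To make $R$ respect these four seminorms we attach a Euclidean plane to each. We use planes rather than lines because $K$ may lie in a hyperplane.

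\subsection{Final construction}
From now on $\lambda=1+10^{-6}$ and $\ep=1/15$.

\begin{theorem}\label{mainTH}
There is a Banach space $X$, isomorphic to $\ell_1$ and hence separable, in which no generating compact convex set is a $\lambda$-Lipschitz retract.
\end{theorem}

Let $(Z,|\cdot|)$ be a Banach space with a biorthogonal system $(e_n,e_n^*)_{n\ge0}$ whose vectors and functionals all have norm one. For Theorem \ref{mainTH} we only need $Z=\ell_1$ with its unit vector basis. For $n\in\N$ put $f_n=e_n^*+4e_{n-1}^*$ and
\begin{equation}\label{semi}
p_n(z)=\sup_{m\equiv n}|f_m(z)|,\qquad
q_n(z)=\sup_{m\equiv n}\big(|f_m(z)|+|z-f_m(z)e_m|\big).
\end{equation}
These seminorms depend only on the parity of $n$, so they form a family $\cS=\{p_1,p_2,q_1,q_2\}$. For each $s\in\cS$ take a Euclidean plane $(E_s,\|\cdot\|_2)$, and define
\begin{equation}\label{norm}
X=Z\oplus\bigoplus_{s\in\cS}E_s,\qquad
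\Big\|z+\sum_{s\in\cS}t_s\Big\|=\max_{s\in\cS}\big(s(z)+\|t_s\|_2\big).
\end{equation}
We extend $|\cdot|$, $f_n$, $p_n$ and $q_n$ to $X$ by ignoring the components $t_s$. Thus $|\cdot|$ is a seminorm on $X$, and \eqref{semi} holds on all of $X$.

\begin{fact}\label{fact}
Let $x\in X$, $z\in Z$ and $n\in\N$.
\begin{enumerate}
\item $|f_n(x)|\le5|x|$, $|x|\le\|x\|$ and $\|z\|\le11|z|$. In particular, \eqref{norm} is a norm and $X$ is isomorphic to $Z\oplus\R^8$.
\item $f_n(e_n)=1$, $f_{n+1}(e_n)=4$, and $f_m(e_n)=0$ for all other $m$. Hence $q_n(e_n)=1$.
\end{enumerate}
\end{fact}
\begin{proof}
The claims about the functionals follow from their definition. The triangle inequality then gives $|z|\le q_n(z)\le11|z|$, and $p_n\le q_n$. Every term of the supremum defining $q_n(e_n)$ equals $1$.
\end{proof}

The first lemma is the usual dilation of a convex set.

\begin{lemma}\label{dilate}
Let $K\subset X$ be nonempty and convex, let $v_1,\dots,v_N\in\cspan(K-K)$ and let $\delta>0$. Then there are $b\in K$ and $r>0$ such that $d\big(v_j,r(K-b)\big)<\delta$ for all $j$.
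\end{lemma}
\begin{proof}
Since $K-K$ is convex and symmetric, the sets $\rho(K-K)$ increase with $\rho>0$ and their union is the linear span of $K-K$. So there are $\rho>0$ and $a_j,b_j\in K$ with $\|v_j-\rho(a_j-b_j)\|<\delta$ for all $j$. Let $b$ be the average of $b_1,\dots,b_N$. Then $b+(a_j-b_j)/N\in K$, so $r=N\rho$ works.
\end{proof}

Next we show that a retraction which almost fixes a long segment of $E_s$ almost respects the seminorm $s$.

\begin{lemma}\label{transfer}
Let $R$ be a $\lambda$-Lipschitz retraction of $X$ onto a convex set $K$, and let $s\in\cS$. Suppose that some $u\in E_s$ of norm $M=10^4$ satisfies $d(\pm2u,K)<1/100$ for both signs. If $k\in K$ and $\|x-k/2\|\le25$, then
$$s(Rx-k/2)\le s(x-k/2)+\ep.$$
\end{lemma}
\begin{proof}
Put $w=x-k/2$ and $w'=Rx-k/2$, and let $t,t'$ be their components in $E_s$. By convexity, each of the points $k/2\mp u$ is within $1/200$ of a point of $K$, which is fixed by $R$. Since $\|w\pm u\|\le M+25$, we get
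$$\|w'\pm u\|\le\lambda\|w\pm u\|+\frac{1+\lambda}{200}\le\|w\pm u\|+\frac1{30}.$$
The maximum defining $\|w\pm u\|$ is attained at $s$, because that term is at least $M-25$ and the others are at most $25$. Therefore
$$s(w')+\|t'\pm u\|_2\le s(w)+\|t\pm u\|_2+\frac1{30}.$$
Now average over the two signs. The average of $\|t'\pm u\|_2$ is at least $M$ by the triangle inequality. The average of $\|t\pm u\|_2$ is at most $\sqrt{M^2+25^2}\le M+1/32$ by the parallelogram law. Hence $s(w')\le s(w)+1/32+1/30\le s(w)+\ep$.
\end{proof}

We can now prove a more precise form of Theorem \ref{mainTH}.

\begin{theorem}\label{precth}
Let $K$ be a convex $\lambda$-Lipschitz retract of $X$ such that $V=\cspan(K-K)$ has codimension at most one. Then $K$ is not compact.
\end{theorem}
\begin{proof}
Say that $k\in X$ \emph{peaks at} $n\in\N$ if
$$\|k\|\le28,\qquad |f_n(k)|\ge3,\qquad |f_m(k)|\le1\ \text{ for all } m\equiv n,\ m\ne n.$$

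\emph{The first peak.} The subspace $V$ meets every two-dimensional subspace of $X$ nontrivially. So for each $s\in\cS$ there is $u_s\in V\cap E_s$ of norm $10^4$, and there is a nonzero $v=\alpha e_0+\beta e_1\in V$. We have $f_1(v)=4\alpha+\beta$, $f_2(v)=4\beta$ and $f_m(v)=0$ for $m\ge3$. Scale $v$ so that $\max\{|f_1(v)|,|f_2(v)|\}=4$. Then $|\beta|\le1$ and $|\alpha|\le5/4$, so $\|v\|<25$.

For $b\in K$ and $r>0$, a retraction $R$ onto $K$ gives the retraction $x\mapsto r\big(R(b+x/r)-b\big)$ onto $r(K-b)$, with the same Lipschitz constant. By Lemma \ref{dilate} we may therefore assume that $0\in K$ and that the nine vectors $v$, $\pm2u_s$ are at distance less than $1/100$ from $K$. Fix a $\lambda$-Lipschitz retraction $R$ onto $K$. Lemma \ref{transfer} now applies to every $s\in\cS$. By Fact \ref{fact}(1), a point of $K$ within $1/100$ of $v$ peaks at $1$ or at $2$.

\emph{From one peak to the next.} Suppose that $k\in K$ peaks at $n$. Let $\sigma$ be the sign of $f_n(k)$, and put
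$$x=\sigma e_n,\qquad y=Rx,\qquad a=\sigma f_n(y).$$
Note that $\|x\|\le11$ and $\|x-k/2\|\le25$. For $m\equiv n$ with $m\neq n$,
$$|f_m(k/2-x)|\le\tfrac12\le\tfrac12|f_n(k)|-1=|f_n(k/2-x)|,$$
so $p_n(k/2-x)=\frac12|f_n(k)|-1$. Lemma \ref{transfer} for $p_n$ gives
$$\tfrac12|f_n(k)|-a=\sigma f_n(k/2-y)\le p_n(k/2-y)\le\tfrac12|f_n(k)|-1+\ep,$$
that is, $a\ge1-\ep$. Lemma \ref{transfer} for $q_n$, with $0$ in place of $k$, gives
$$a+|y-ax|\le q_n(y)\le q_n(x)+\ep=1+\ep.$$
Hence $|a-1|\le\ep$ and $|y-ax|\le2\ep$, and so
\begin{equation}\label{close}
|y-\sigma e_n|\le3\ep=\tfrac15.
\end{equation}
It follows that $|f_m(y)-\sigma f_m(e_n)|\le1$ for all $m\in\N$. Also $\|y\|\le11\lambda\le28$, since $R0=0$. By Fact \ref{fact}(2), the point $y\in K$ peaks at $n+1$.

\emph{Conclusion.} By induction and \eqref{close}, for every $n\ge2$ there are $y_n\in K$ and a sign $\sigma_n$ with $|y_n-\sigma_ne_n|\le1/5$. For $m\ne n$, testing against $e_n^*$ shows that $|\sigma_ne_n-\sigma_me_m|\ge1$. Thus $\|y_n-y_m\|\ge|y_n-y_m|\ge3/5$, and $K$ is not compact.
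\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTH}]
Take $Z=\ell_1$. Then $X$ is isomorphic to $\ell_1\oplus\R^8$, hence to $\ell_1$. If $K$ is generating, then $\cspan(K-K)$ has codimension at most one, and Theorem \ref{precth} applies.
\end{proof}

We finish with two complements. The first uses a theorem of Day \cite{Day62}: every infinite-dimensional Banach space has an infinite biorthogonal system whose vectors and functionals have norm one.

\begin{corollary}
Every infinite-dimensional separable Banach space has an equivalent norm for which no generating compact convex set is a $(1+10^{-6})$-Lipschitz retract.
\end{corollary}
\begin{proof}
Let $Z$ be a closed subspace of codimension $8$. By Day's theorem the construction applies to $Z$. The resulting space $X$ is isomorphic to the given one, and we conclude by Theorem \ref{precth}.
\end{proof}

The second complement shows that there are finite-dimensional examples as well, for a different reason. Passing from a retract to a tangent hyperplane is a classical idea for nonexpansive retractions; see \cite{FK70} and \cite{Bru74}.

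\begin{proposition}\label{finite}
Let $Y$ be a normed space with $2\le\dim Y<\infty$ and let $\mu\ge1$. If $R$ is a $\mu$-Lipschitz retraction of $Y$ onto a generating compact convex set $K$, then there is a linear projection of norm at most $\mu$ from $Y$ onto a hyperplane.
\end{proposition}
\begin{proof}
After a translation, $0\in K$ and there is a functional $g\neq0$ such that $g\le0$ on $K$ and $\lim_{r\to\infty}d(h,rK)=0$ for all $h\in H=\ker g$. Indeed, if $K$ has empty interior, its affine hull is a hyperplane, and we move a relative interior point to $0$. Otherwise, take a Euclidean ball in $K$ which touches the boundary of $K$, move a contact point to $0$, and let $g$ support $K$ there. Then $H$ is tangent to the ball, which gives the limit.

Fix $x$ with $g(x)=1$. The points $rR(x/r)$ have norm at most $\mu\|x\|$, so they have a cluster point $y$ as $r\to\infty$. Since $rR(\cdot/r)$ is a $\mu$-Lipschitz retraction onto $rK$, we obtain $g(y)\le0$ and $\|y-h\|\le\mu\|x-h\|$ for all $h\in H$. The segment $[x,y]$ meets $H$ at a point $z$, and by convexity $\|z-h\|\le\mu\|x-h\|$ for all $h\in H$. So the projection $\tau x+h\mapsto\tau z+h$, where $\tau\in\R$ and $h\in H$, has norm at most $\mu$.
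\end{proof}

In every dimension at least $3$ there is a normed space with no norm-one projection onto a hyperplane \cite{BG86}. The first such examples are due to Bohnenblust \cite{Boh41}, and a quantitative version is in \cite{Kob26}. By compactness, the norms of the hyperplane projections of such a space stay away from $1$. Proposition \ref{finite} then gives $\mu>1$ such that none of its generating compact convex subsets is a $\mu$-Lipschitz retract.

\end{document}
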